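\documentclass{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\newcommand{\Ex}{{\mathbb E}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\op}{{\mathrm{op}}}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\dist}{dist}

\title{Locality of Ancilla-Free Encodings of Lattice Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can the fermionic modes of the $L\times L$ square lattice be represented on $L^2$ qubits so that every nearest-neighbor term becomes a sum of $w$-qubit terms, with $w$ independent of $L$?
We show that they cannot, even if the encoding is an arbitrary unitary and no geometry is imposed on the qubits: one always has $w\ge c(\log L)^{1/3}$.
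Thus the logarithmic locality of the Bravyi--Kitaev encoding is optimal up to the value of the exponent.
\end{abstract}

\section{Introduction}
To simulate fermions with qubits one must choose a representation of the anticommutation relations, and one wants local fermionic terms to become few-qubit terms; see \cite{review} for a recent survey.
On a line, the Jordan--Wigner transformation does this with one qubit per mode.
In two or more dimensions it can be done by using a number of extra qubits ({\em ancillas}) proportional to the number of modes \cite{BK,VC,derby,chenxu}.
Whether it can be done without ancillas is the question of whether there is a local Jordan--Wigner transformation in the plane.
Theorem \ref{T:main} answers this in the negative, with {\em local} understood in the weak sense usual in Hamiltonian complexity.

A {\em string} is a tensor product of Pauli and identity matrices, and its {\em weight} is the number of non-identity factors.
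The {\em degree} of an operator is the largest weight of a string in its expansion, and its {\em support} is the set of qubits on which it acts nontrivially.
Let $G$ be a connected graph with $2n$ vertices.
An {\em encoding} of $G$ is a family of Hermitian operators $\gamma_v$ on $n$ qubits, one for each vertex, which square to $1$ and pairwise anticommute.
So an encoding is the conjugate of the Jordan--Wigner Majorana operators by an arbitrary unitary.
Put $h_{uv}=\ii\gamma_u\gamma_v$, orient the edges arbitrarily, and define
\[
w:=\max_e\ (\mbox{degree of }h_e),\qquad s:=\max_e\ (\mbox{size of the support of }h_e),
\]
with maxima over the edges of $G$. We call $w$ the {\em locality} of the encoding. Clearly $1\le w\le s$.

The $L\times L$ lattice of modes corresponds to the graph $G_L$ obtained from the $L\times L$ grid by attaching a pendant vertex to each site.
The $h_e$ are then, up to sign, the edge and vertex operators of \cite{BK}.
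Every even operator on two neighboring modes is a polynomial of bounded degree in them.
So, up to a constant factor, $w$ is the least number such that the encoding makes every nearest-neighbor Hamiltonian $w$-local.
The classical upper bound is the following.

\begin{Theorem}[\cite{BK}]
\label{T:BK}
There is an encoding in which every $\gamma_v$ is a string of weight $O(\log n)$.
In particular $G_L$ has an encoding with $w=s=O(\log L)$.
\end{Theorem}

Two kinds of lower bound are known.
Jiang et al.\ \cite{jiang} showed that strings representing the individual $\gamma_v$ have average weight at least $\log_3(2n)$.
This does not constrain the products $h_e$, as one sees from the path, where $w=2$ is attainable.
Closest to our question is the work of Guaita \cite{guaita}.
If the qubits are attached to the fermionic sites, and each edge or vertex operator must act on its own sites only, he shows that an exact representation exists only when the graph is a tree.
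He explicitly sets aside encodings such as that of Theorem \ref{T:BK}, whose qubits have no position in the lattice.
Our result covers all such encodings, including those in which the $h_e$ are arbitrary linear combinations of strings.

\begin{Theorem}
\label{T:main}
There is a constant $c>0$ such that, if $G$ is connected and contains the $L\times L$ grid as a subgraph, then every encoding of $G$ has
\[ w\ge c(\log L)^{1/3}\qquad\mbox{and}\qquad s\ge c(\log L)^{1/2}. \]
\end{Theorem}

So the optimal locality for $G_L$ is $(\log L)^{\Theta(1)}$.
The same holds for the triangular lattice, for cubic lattices of any fixed higher dimension, and with any fixed number of modes per site.

Here is the plan of the proof in section \ref{sec:proofs}.
Expanding a one-qubit Pauli matrix in products of the $\gamma_v$ associates with that qubit a random cut of the grid.
The qubit influences $h_{uv}$ to the extent that the cut separates $u$ from $v$.
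A cut with two large sides separates many adjacent pairs.
So if all the cuts have short boundaries, then for three random vertices no qubit matters to all three operators $h_{uv}$ joining them, and this is incompatible with their anticommuting.
The latter step is a version of the three-arm test for fermionic statistics of Levin and Wen \cite{LW}, a form of which is also used in \cite{guaita}.
Hence some qubit must influence many edges.
The main work (Lemma \ref{L:key}) is to show that, without ancillas, this forces $w$ to be large.
An operator on the heavily used qubits which appears inside many different $h_e$ must nearly commute with the whole even algebra, whose commutant is only two-dimensional.
An entropy inequality turns this into a gain at each gap between the usage frequencies of the qubits in a string, and the gains multiply.

The coefficients in a general encoding can be arbitrarily small, which is why we work with norms and entropies instead of counting strings.
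Section \ref{sec:rem} treats expanders and fixed parity sectors, and describes the limits of the result.

\section{Proofs}
\label{sec:proofs}

\subsection{Notation and standard facts}
Write $\tau$ for the normalized trace, $\|X\|=\tau(X^*X)^{1/2}$, and $\|X\|_\op$ for the operator norm.
The strings are orthonormal.
For a set $T$ of qubits, let $E_T$ be the orthogonal projection which deletes all strings not supported in $T$.
Equivalently $E_TX$ is the average of $QXQ$ over strings $Q$ supported outside $T$, so $E_T$ is positive and does not increase $\|\cdot\|_\op$.
Any $X$ can be written as
\[ X=\sum_Q H_QQ,\qquad H_Q=E_T(XQ), \]
summed over strings $Q$ supported outside $T$. We call the $H_Q$ the {\em $T$-slices} of $X$.
They are Hermitian if $X$ is, and $\sum_Q\|H_Q\|^2=\|X\|^2$.

The {\em influence} $\Inf_q(X)$ is the sum of the squared moduli of the coefficients in $X$ of the strings acting on qubit $q$.
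With $P$ ranging over the three Pauli matrices at $q$,
\begin{equation}
\Inf_q(X)=\tfrac12\sum_P\|\tfrac12[X,P]\|^2,\qquad \|\tfrac12[X,P]\|^2\le\Inf_q(X).
\label{inf}
\end{equation}

Now fix an encoding. Write $\EE$ for the edge set of $G$ and $S_e$ for the support of $h_e$.
The ordered products $\gamma_A=\prod_{v\in A}\gamma_v$, over all vertex sets $A$, form a second orthonormal basis.
The operator $h_{uv}$ anticommutes with $\gamma_A$ if $A$ contains exactly one of $u,v$ (we say $A$ {\em separates} them), and otherwise commutes with it.
Define commuting orthogonal projections
\[ \Phi_eX=\tfrac12(X+h_eXh_e),\qquad \delta_eX=X-\Phi_eX=\tfrac12h_e[h_e,X]. \]
So $\delta_e$ retains those $\gamma_A$ for which $A$ separates the ends of $e$.
Let $\Gamma=\ii^n\prod_v\gamma_v$ be the parity operator, a traceless Hermitian unitary, and let $\ZZ$ be the span of $1$ and $\Gamma$.
Since $G$ is connected,
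\begin{equation}
\Big(\prod_{e\in\EE}\Phi_e\Big)X=\tau(X)+\tau(X\Gamma)\Gamma .
\label{center}
\end{equation}
This is where the absence of ancillas is essential.
Nothing is assumed about the degree of $\Gamma$. We write $\Gamma_w$ for its part of degree at most $w$.

We will use four standard facts. For random variables, $\|\cdot\|_r$ is the $L^r$ norm.
\begin{itemize}
\item[(F1)] A real multilinear polynomial $g$ of degree at most $w$ in independent uniform signs has $\|g\|_r\le(r-1)^{w/2}\|g\|_2$ for $r\ge2$ (\cite{odonnell}, Theorem 9.21).
\item[(F2)] A Hermitian operator $H$ of degree at most $w$ has $\|H^2\|\le3^w\|H\|^2$ (\cite{MO}, Corollary 51).
\item[(F3)] Relative entropy $D(\rho\|\rho')=\tau(\rho\log\rho-\rho\log\rho')$, for densities normalized by $\tau(\rho)=\tau(\rho')=1$, does not increase under quantum channels or measurements \cite{lindblad}.
\item[(F4)] Let $p$ be a polynomial of degree at most $w$ in one variable, with values in a real normed space and norm at most $1$ on $[-\frac12,\frac12]$. Then $\|p(1)\|\le4^w$ and $\|p'(0)\|\le2w$. (Apply the inequalities of Chebyshev and Bernstein to linear functionals of $p$.)
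\end{itemize}

\subsection{Technical lemmas}
Lemmas \ref{L:cube} and \ref{L:junta} are needed only to bound $s$ in terms of $w$.
Lemmas \ref{L:entropy} and \ref{L:key} are the core of the argument and do not depend on them.

The first lemma is related to the tail estimates for polynomials with small influences in \cite{DFKO,OZ}.
Write $\partial_A=\prod_{j\in A}\partial_j$.

\begin{Lemma}
\label{L:cube}
Let $g$ be a real multilinear polynomial of degree at most $w$ in independent uniform signs $z=(z_j)$, and let $I$ be a set of coordinates with $\sum_{i\in I}\Ex(\partial_ig)^2=1$.
Suppose that at every point of the cube
\begin{equation}
g^2\le6^w\sum_{i\in I}\sum_A(\partial_A\partial_ig)^2,
\label{hyp}
\end{equation}
where $A$ ranges over all sets of coordinates.
Then $\max_{i\in I}\Ex(\partial_ig)^2\ge(2d)^{-2w-2}$, where $d=6\cdot10^{4w}$.
\end{Lemma}

\begin{proof}
Let $F=(\partial_ig)_{i\in I}$, with Euclidean length $|F|$.
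Take $|\theta|\le\frac12$. Given $z$, let $z'$ consist of independent signs with means $\theta z_j$.
Then $z'$ is uniform, and expanding $F$ about $\theta z$ gives
\[ \Ex\big(|F(z')|^2\,\big|\,z\big)=\sum_A(1-\theta^2)^{|A|}|\partial_AF(\theta z)|^2\ge(3/4)^w\sum_A|\partial_AF(\theta z)|^2 . \]
By Jensen's inequality the random vector $(\partial_AF(\theta z))_A$ has $L^{2d}$ norm at most $(4/3)^{w/2}\|F\|_{2d}$.
It is a polynomial in $\theta$, so by (F4) its norm at $\theta=1$ is at most $5^w\|F\|_{2d}$. Now (\ref{hyp}) gives
\begin{equation}
\|g\|_{2d}^2\le150^w\|F\|_{2d}^2 .
\label{c1}
\end{equation}

Next let $\eta_i$, $i\in I$, be new independent uniform signs, and put $\eta_j=0$ for $j\notin I$.
For $|\theta|,|t|\le\frac12$, the quantity $g(\theta z+t\eta)$ is the conditional expectation of $g$ at independent signs with means $\theta z_j+t\eta_j$.
Those signs are unconditionally uniform, so $\|g(\theta z+t\eta)\|_{2d}\le\|g\|_{2d}$.
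Use (F4) to differentiate at $t=0$ and then to pass to $\theta=1$. We get
\begin{equation}
\Big\|\sum_{i\in I}\eta_i\,\partial_ig(z)\Big\|_{2d}\le2w4^w\|g\|_{2d}\le8^w\|g\|_{2d}.
\label{c2}
\end{equation}

For real $a_i$, keeping only the terms in which $d$ distinct indices each appear twice,
\[ \Ex\Big(\sum_i\eta_ia_i\Big)^{2d}\ge\frac{(2d)!}{2^dd!}\Big(\sum_ia_i^2-d\max_ia_i^2\Big)_+^d, \]
and the constant is at least $d!\ge(d/3)^d$.
Put $M=\max_{i\in I}(\partial_ig)^2$. Combining with (\ref{c1}) and (\ref{c2}),
\[ \tfrac d3\,\big\|(|F|^2-dM)_+\big\|_d\le10^{4w}\,\big\||F|^2\big\|_d . \]
By the choice of $d$ this implies $1\le\||F|^2\|_d\le2d\|M\|_d$.
Let $\mu=\max_{i\in I}\Ex(\partial_ig)^2\le1$. By (F1),
\[ \Ex M^d\le\sum_{i\in I}\Ex(\partial_ig)^{2d}\le(2d)^{wd}\mu^{d-1}. \]
So $1\le(2d)^{w+1}\mu^{1/2}$.
\end{proof}

The next lemma is an operator counterpart of the Nisan--Szegedy theorem for Boolean functions \cite{NS}.
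The induction on terms of top degree follows Nisan and Smolensky (see \cite{BdW}), and the passage from operators to the cube follows \cite{VZ}.

\begin{Lemma}
\label{L:junta}
A Hermitian unitary $h$ of degree at most $w$ has support of size at most $2^{Cw^2}$, for an absolute constant $C$.
\end{Lemma}

\begin{proof}
Take any set $K$ of qubits and write $h=\sum_QH_QQ$ in terms of $K$-slices.
Let $k$ be the largest weight of a $Q$ with $H_Q\ne0$, and suppose $k\ge1$.
Let $\FF$ be the family of supports of such $Q$ of weight $k$. We will show that
\begin{equation}
\mbox{if $A_1,\ldots,A_R\in\FF$ are disjoint then $R\le2(2d)^{2w+2}$,}
\label{match}
\end{equation}
with $d$ as in Lemma \ref{L:cube}.
Adding to $K$ the union of a maximal disjoint subfamily reduces $k$.
So, starting from $K=\emptyset$, after at most $w$ steps $K$ contains the support of $h$, and (\ref{match}) gives the lemma.

Choose generic real numbers $\nu_{q,a}$, for $q\notin K$ and $a$ a Pauli matrix.
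For $A\in\FF$ put $U_A=\sum_QH_Q\prod_{q\in A}\nu_{q,Q_q}$, summed over strings $Q$ with support exactly $A$.
Then $U_A$ is a nonzero Hermitian operator on $K$ of degree at most $w-k$.
In the expansion of $h^2=1$, a string of weight $2k$ outside $K$ arises only from two disjointly supported strings of weight $k$.
So for every set $W$ of $2k$ qubits outside $K$,
\begin{equation}
\sum_{A,A'\in\FF:\ A\cup A'=W}U_AU_{A'}=0 .
\label{top}
\end{equation}

For signs $y=(y_{q,a})$, three for each $q\in K$, let $\phi_y$ be the pure product state on $K$ with Bloch vectors $y_q/\sqrt3$.
If $U$ is Hermitian on $K$ of degree at most $w$, then $u(y)=\langle\phi_y|U|\phi_y\rangle$ is obtained by substituting $y_{q,a}/\sqrt3$ for the Pauli matrices in $U$.
It is a multilinear polynomial of the same degree, nonzero if $U$ is. We claim
\begin{equation}
\langle\phi_y|U^2|\phi_y\rangle\le6^w\sum_B(\partial_Bu(y))^2 .
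\label{bloch}
\end{equation}
For $D\subseteq K$, let $\phi_y^D$ be $\phi_y$ with each factor in $D$ replaced by an orthogonal unit vector. These states form an orthonormal basis.
On one qubit, the squared moduli of the off-diagonal entries $\langle\phi^\perp|a|\phi\rangle$ of the three Pauli matrices sum to $2$.
Hence $\langle\phi_y^D|U|\phi_y\rangle$ is a linear combination of those $\partial_Bu(y)$ for which $B$ consists of one variable from each qubit of $D$, with coefficients whose squared moduli sum to $6^{|D|}$.
It vanishes for $|D|>w$. Now Cauchy--Schwarz gives (\ref{bloch}).

Let $I=A_1\cup\cdots\cup A_R$, and from now on sum over $A\in\FF$ with $A\subseteq I$.
Let $u_A$ be the polynomial of $U_A$. For $\lambda\in\mathbb R^I$ put $\lambda(A)=\sum_{i\in A}\lambda_i$.
The smooth function
\[ \lambda\mapsto\log\sum_Ae^{\lambda(A)}\Ex u_A^2\ -\ \lambda(I)/R \]
is bounded below, because $\max_j\lambda(A_j)\ge\lambda(I)/R$.
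So it has points of arbitrarily small gradient, and we can fix $\lambda$ with
\begin{equation}
\sum_{A\ni i}e^{\lambda(A)}\Ex u_A^2\le\frac2R\sum_Ae^{\lambda(A)}\Ex u_A^2\qquad\mbox{for all }i\in I.
\label{scale}
\end{equation}
For signs $x=(x_i)_{i\in I}$ put $x^A=\prod_{i\in A}x_i$ and
\[ p(x)=\sum_Ae^{\lambda(A)/2}U_Ax^A,\qquad g(x,y)=\langle\phi_y|p(x)|\phi_y\rangle . \]
By inclusion-exclusion and (\ref{top}),
\[ \sum_{B\subseteq I}(-1)^{|B|}(\partial_Bp)^2=\sum_{A\cap A'=\emptyset}e^{\lambda(A\cup A')/2}\,U_AU_{A'}\,x^{A\cup A'}=0 . \]
So $p^2\le\sum_{B\ne\emptyset}(\partial_Bp)^2$ as operators.
Since $g^2\le\langle\phi_y|p^2|\phi_y\rangle$, applying (\ref{bloch}) to each $\partial_Bp$ shows that $g$ satisfies (\ref{hyp}).
The left side of (\ref{scale}) equals $\Ex(\partial_ig)^2$, which is therefore at most $(2/R)\sum_{j\in I}\Ex(\partial_jg)^2$.
Lemma \ref{L:cube}, applied to a multiple of $g$, gives (\ref{match}).
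\end{proof}

We return to the fixed encoding.
The next lemma says that a small set of qubits cannot be correlated with many nearly disjoint parts of the fermionic system, except through the parity.
The first half of its proof is the usual proof of Shearer's inequality; see \cite{CL,BSW} for other quantum versions.

\begin{Lemma}
\label{L:entropy}
Let $T$ be a set of qubits, and let $(R_e)_{e\in J}$ be subsets of $\EE$ such that each edge lies in at most $t$ of them.
Then there are numbers $I_e\ge0$ with $\sum_eI_e\le t|T|\log4$ and the following property.
If $H$ is Hermitian of degree at most $w$ and commutes with $h_r$ for all $r\notin R_e$, then
\[ \big\|E_TH-\tau(H)-\tau(H\Gamma)E_T\Gamma_w\big\|^2\le4\cdot9^w\,I_e\,\|H\|^2 . \]
\end{Lemma}

\begin{proof}
Adjoin a reference copy of $T$, and let $\rho=\sum_PP\otimes P^{\mathsf T}$, summed over strings on $T$.
This is the density of the state in which $T$ is maximally entangled with the reference and the other qubits are maximally mixed.
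It satisfies $\tau(\rho\log\rho)=|T|\log4$, and $\tau(\rho(H\otimes X^{\mathsf T}))=\tau(HX)$ for $X$ supported in $T$.

For $R\subseteq\EE$ put $\Phi^R=\prod_{r\notin R}\Phi_r$, acting trivially on the reference, and $\rho_R=\Phi^R\rho$.
These maps are trace-preserving conditional expectations, with $\Phi^R\Phi^{R'}=\Phi^{R\cap R'}$. Hence
\[ D(\rho_R\|\rho_{R'})=\tau(\rho_R\log\rho_R)-\tau(\rho_{R'}\log\rho_{R'})\qquad\mbox{for }R'\subseteq R. \]
Number the edges $1,2,\ldots$ and write $[r]=\{1,\ldots,r\}$. Telescoping, and applying (F3) to the channel $\Phi^R$,
\[ D(\rho_R\|\rho_\emptyset)=\sum_{r\in R}D(\rho_{R\cap[r]}\|\rho_{R\cap[r-1]})\le\sum_{r\in R}D(\rho_{[r]}\|\rho_{[r-1]}). \]
So the numbers $I_e:=D(\rho_{R_e}\|\rho_\emptyset)$ have sum at most $tD(\rho\|\rho_\emptyset)\le t|T|\log4$.

Let $X=E_TH-\tau(H)-\tau(H\Gamma)E_T\Gamma_w$. By (\ref{center}), $X$ is the orthogonal projection of $H-\Phi^\emptyset H$ onto the operators of degree at most $w$ on $T$.
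Let $\mu$ and $\nu$ be the distributions obtained by measuring $H\otimes X^{\mathsf T}$ in the states $\rho_{R_e}$ and $\rho_\emptyset$.
Since $\Phi^{R_e}$ fixes $H$, their means differ by $\tau((H-\Phi^\emptyset H)X)=\|X\|^2$.
Since it also fixes $H^2$, their second moments are $\tau(H^2X^2)$ and $\tau(\Phi^\emptyset(H^2)X^2)$.
By (F2) both are at most $9^w\|H\|^2\|X\|^2$.
Also $\sum_x(\sqrt{\mu_x}-\sqrt{\nu_x})^2\le D(\mu\|\nu)\le I_e$, by (F3).
Writing $\mu_x-\nu_x=(\sqrt{\mu_x}-\sqrt{\nu_x})(\sqrt{\mu_x}+\sqrt{\nu_x})$ and using Cauchy--Schwarz,
\[ \|X\|^4\le I_e\cdot2\sum_xx^2(\mu_x+\nu_x)\le4\cdot9^wI_e\|H\|^2\|X\|^2 . \qedhere \]
\end{proof}

Our key lemma says that, in any collection of edges, a typical $h_e$ acts on the heavily used qubits essentially only through the parity.
What matters is that the error is inversely proportional to the usage threshold $2^\ell$.
A bound decaying like $2^{-\ell/w}$, which is what one gets from a single gap between frequencies, would not suffice.

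\begin{Lemma}
\label{L:key}
Let $J$ be a set of $N\ge1$ edges of the grid, and let $f(q)$ be the number of $e\in J$ with $q\in S_e$.
Let $\ell\ge0$ be an integer with $8\ell2^\ell\le N$, and put
\[ T=\{q:f(q)\ge2^\ell\},\qquad B_\ell=\big(800\cdot9^ws^2(\ell+1)^2\big)^{w+1}. \]
Then at least half of the edges $e\in J$ have the following property.
Every $T$-slice $H$ of $h_e$ can be written as $E_TH'$, where $H'$ is Hermitian, has degree at most $w$, is supported in $S_e$, has $\|H'\|\le1$, and
\begin{equation}
\big\|H-\tau(H)-\tau(H'\Gamma)E_T\Gamma_w\big\|^2\le B_\ell\,2^{-\ell}.
\label{key}
\end{equation}
\end{Lemma}

\begin{proof}
For $0\le i\le\ell$ put $T_i=\{q:f(q)\ge2^i\}$.
So $T_0$ contains every $S_e$ with $e\in J$, $T_\ell=T$, and $|T_i|\le sN2^{-i}$.
We first select the edges.

Let $R_{e,i}$ be the set of $r\in\EE$ such that $r$ shares a vertex with $e$ or $S_r$ meets $S_e\setminus T_i$.
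A given $r$ shares a vertex with at most $8$ grid edges, and each qubit outside $T_i$ lies in fewer than $2^i$ of the sets $S_e$, $e\in J$.
So $r\in R_{e,i}$ for at most $8+s2^i\le9s2^i$ edges $e\in J$.
For each pair $i\le j\le\ell$, apply Lemma \ref{L:entropy} to $(R_{e,i})_{e\in J}$ and $T_j$.
The resulting numbers $I_e$ have average at most $9s^22^{i-j}\log4$.
Put $b=200\cdot9^ws^2(\ell+1)^2$.
By Markov's inequality and a union bound over pairs, at least three quarters of the $e\in J$ satisfy
\begin{equation}
\big\|E_{T_j}Y-\tau(Y)-\tau(Y\Gamma)E_{T_j}\Gamma_w\big\|^2\le b\,2^{i-j}\|Y\|^2
\label{gain}
\end{equation}
for all $i\le j\le\ell$ and all Hermitian $Y$ of degree at most $w$ that commute with every $h_r$, $r\notin R_{e,i}$.

For $0\le j<\ell$ put $V_j=(E_{T_j}-E_T)\Gamma_w$.
Each string in $V_j$ acts on a qubit with $f(q)<2^\ell$.
So the average of $\|E_{S_e}V_j\|^2$ over $e\in J$ is at most $2^\ell N^{-1}\|V_j\|^2$.
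The proportion of $e$ for which it exceeds $\frac12\|V_j\|^2$ is thus at most $2^{\ell+1}/N$.
Since $8\ell2^\ell\le N$, at least three quarters of the $e\in J$ satisfy
\begin{equation}
\|E_{S_e}V_j\|\le\|(1-E_{S_e})V_j\|\qquad\mbox{for all }j<\ell .
\label{outside}
\end{equation}

Fix $e$ satisfying (\ref{gain}) and (\ref{outside}), and a nonzero $T$-slice $H=H_Q$ of $h_e$.
Then $Q$ has weight at most $w$ and is supported in $S_e\setminus T$.
Let $Q_i$ be the part of $Q$ outside $T_i$, and put
\[ H^{(i)}=E_{T_i}(h_eQ_i),\qquad\mbox{so that }H^{(0)}=h_e\mbox{ and }H^{(\ell)}=H. \]
Each $H^{(i)}$ is a slice of $h_e$, so it is Hermitian, of degree at most $w$, supported in $S_e$, and of norm at most $1$.
It is the average of $Ph_eQ_iP$ over strings $P$ on $S_e\setminus T_i$.
So it commutes with every $h_r$, $r\notin R_{e,i}$, and (\ref{gain}) applies to $Y=H^{(i)}$.

Call $T_j\setminus T_{j+1}$ {\em shell $j$}.
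If $Q$ acts trivially on shells $i,\ldots,j-1$, then $H^{(j)}=E_{T_j}H^{(i)}$.
Suppose in addition that $j<\ell$ and $Q$ acts nontrivially on shell $j$. We claim that
\begin{equation}
\|H^{(j+1)}\|^2\le2b\,2^{i-j}\|H^{(i)}\|^2 .
\label{step}
\end{equation}
Applying $1-E_T$ inside the norm in (\ref{gain}) gives
\[ (1-E_T)H^{(j)}=\alpha V_j+W,\qquad\|W\|^2\le b\,2^{i-j}\|H^{(i)}\|^2, \]
for a real $\alpha$.
The left side is supported in $S_e$, so $\alpha(1-E_{S_e})V_j=-(1-E_{S_e})W$. By (\ref{outside}),
\[ \|(1-E_T)H^{(j)}\|=\|\alpha E_{S_e}V_j+E_{S_e}W\|\le\|(1-E_{S_e})W\|+\|E_{S_e}W\|\le\sqrt2\,\|W\| . \]
But $H^{(j+1)}$ is the coefficient in $H^{(j)}$ of a non-identity string on shell $j$, which is disjoint from $T$.
So $\|H^{(j+1)}\|\le\|(1-E_T)H^{(j)}\|$, proving (\ref{step}).

Let $j_1<\cdots<j_p$ be the shells on which $Q$ acts. So $p\le w$. Put $j_0=-1$ and $j_{p+1}=\ell$.
Apply (\ref{step}) with $(i,j)=(j_a+1,j_{a+1})$ for $0\le a<p$.
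Then apply (\ref{gain}) with $(i,j)=(j_p+1,\ell)$ to $H':=H^{(j_p+1)}$, for which $E_TH'=H$.
The $p+1$ differences $j-i$ sum to $\ell-p$, and $\|H^{(0)}\|=1$.
So the left side of (\ref{key}) is at most
\[ (2b)^p\,b\,2^{p-\ell}\le(4b)^{w+1}2^{-\ell}=B_\ell\,2^{-\ell}. \qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
We will prove that, for an absolute constant $C$,
\begin{equation}
\log L\le C\,w\,(w+\log s).
\label{main}
\end{equation}
The bound on $s$ then follows from $w\le s$, and the bound on $w$ follows from Lemma \ref{L:junta}.

If (\ref{main}) is false, there is a sequence of graphs and encodings along which $L\to\infty$ and $w(w+\log s)=o(\log L)$.
We work along this sequence, with $L$ sufficiently large.
Write $x\lesssim y$ for $x\le L^{o(1)}y$, uniformly in the edges, qubits and slices involved.
Each $h_e$ contains at most $m:=(4s)^w$ strings. Since $w=o(\sqrt{\log L})$, we have
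\[ w,\ s,\ m\lesssim1,\qquad B_\ell\lesssim1\quad\mbox{whenever }2^\ell\le2L^2 . \]

First we isolate the qubits which may be storing the parity. Put
\[ K=\{q:\Inf_q(\Gamma_w)\ge L^{-1/2}\},\qquad\varepsilon=L^{-1/9},\qquad k=\lfloor L^{1/100}\rfloor . \]
The influences of $\Gamma_w$ sum to at most $w$, so $|K|\le wL^{1/2}$.
Call a grid edge $e$ {\em tame} if every $K$-slice of $h_e$ is within distance $\varepsilon$ of $\ZZ$ in the norm $\|\cdot\|$.

\begin{Lemma}
\label{L:tame}
There is a $k\times k$ subgrid $\Lambda$ in which every edge is tame.
\end{Lemma}

\begin{proof}
The grid contains more than $L^{3/2}$ disjoint $k\times k$ subgrids.
So it is enough to show that every set $J$ of $N=\lceil L^{3/2}\rceil$ grid edges contains a tame edge.
Apply Lemma \ref{L:key} with $L^{1/2}\le2^\ell<2L^{1/2}$.
At most $|K|2^\ell<N/2$ edges $e\in J$ have $S_e$ meeting $K\setminus T$.
So some $e$ has the property in Lemma \ref{L:key} and also $S_e\cap K\subseteq T$.

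Put $V=(E_{S_e}-E_{S_e\cap K})\Gamma_w$. By the definition of $K$ we have $\|V\|^2\le sL^{-1/2}$.
Let $H=E_TH'$ be a $T$-slice of $h_e$, and put $X=H-\tau(H)$ and $\alpha=\tau(H'\Gamma)$.
Then $\|X\|\le1$, $|\alpha|\le1$, and
\[ X=\alpha E_T\Gamma_w+W,\qquad\|W\|\lesssim L^{-1/4}. \]
The strings in $H'-H$ have weight at most $w$, and are supported in $S_e$ but not in $S_e\cap K$.
So $|\alpha-\tau(X\Gamma)|=|\tau((H'-H)\Gamma)|\le\|V\|$.
Since $\|X\|^2=\alpha\tau(X\Gamma)+\tau(XW)$, we obtain
\[ \dist(H,\ZZ)^2=\|X\|^2-\tau(X\Gamma)^2\le\|V\|+\|W\|\lesssim L^{-1/4}. \]
Also
\[ \|(1-E_K)H\|=\|(E_{S_e}-E_{S_e\cap K})X\|\le\|V\|+\|W\|\lesssim L^{-1/4}. \]
Because $S_e\cap K\subseteq T$, each nonzero $K$-slice of $h_e$ is the coefficient of a string on $T\setminus K$ in some $T$-slice $H$.
It either equals $E_KH$ or has norm at most $\|(1-E_K)H\|$.
In both cases its distance from $\ZZ$ is $\lesssim L^{-1/8}$, and so $e$ is tame.
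\end{proof}

Fix such a $\Lambda$. From now on, sums over $e$ and $e'$ run over the edges of $\Lambda$.

\begin{Lemma}
\label{L:cuts}
Let $u,v$ be independent uniform vertices of $\Lambda$. For every qubit $q\notin K$,
\[ \Ex\,\Inf_q(h_{uv})\lesssim k^{-2}. \]
\end{Lemma}

\begin{proof}
List the edges $e$ of $\Lambda$ with $q\in S_e$ in decreasing order of $\Inf_q(h_e)$, and let $J$ consist of the first $N$.
Apply Lemma \ref{L:key} with the largest permitted $\ell$.
Then $f(q)=N\ge2^\ell$, so $q\in T$, and $2^{-\ell}\le16(\ell+1)/N$.
Sum the influence of $q$ over the at most $m$ nonzero $T$-slices, using (\ref{key}) and $q\notin K$.
We find that some $e\in J$ has
\[ \Inf_q(h_e)\le2m\,(B_\ell2^{-\ell}+L^{-1/2})\lesssim1/N, \]
where we used $N\le2k^2$. So the $N$th largest influence is $\lesssim1/N$, and
\begin{equation}
\sum_e\Inf_q(h_e)\lesssim1\qquad\mbox{for every }q\notin K.
\label{first}
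\end{equation}
The Leibniz rule for commutators gives
\begin{equation}
\|\delta_e(XY)\|\le\|\delta_eX\|\,\|Y\|_\op+\|X\|_\op\,\|\delta_eY\| .
\label{leibniz}
\end{equation}
By (\ref{inf}), (\ref{first}) and (\ref{leibniz}),
\begin{equation}
\sum_e\|\delta_eQ\|^2\lesssim1\quad\mbox{for every string $Q$ of weight at most $w$ outside $K$.}
\label{strings}
\end{equation}

Now let $P$ be a Pauli matrix at $q$. We show that
\begin{equation}
\sum_{e,e'}\|\delta_e\delta_{e'}P\|^2\lesssim1 .
\label{second}
\end{equation}
Pairs of edges sharing a vertex contribute at most $7\sum_{e'}\|\delta_{e'}P\|^2\lesssim1$.
For the other pairs, write $h_{e'}=\sum_QH_QQ$ in terms of $K$-slices. Then
\[ \delta_{e'}P=h_{e'}{\sum_Q}'H_QQP, \]
where the prime restricts to the at most $m$ strings $Q$ that anticommute with $P$ and have $H_Q\ne0$.
For these, $\|H_Q\|_\op^2\le m\|H_Q\|^2\le m\Inf_q(h_{e'})$, and $QP$ is a phase times a string of weight at most $w$ outside $K$.
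Also $\|\delta_eH_Q\|\le\varepsilon$, because $e'$ is tame and $\delta_e$ vanishes on $\ZZ$.
Since $h_e$ commutes with $h_{e'}$, (\ref{leibniz}) gives
\[ \|\delta_e\delta_{e'}P\|^2\lesssim\varepsilon^2+\Inf_q(h_{e'}){\sum_Q}'\|\delta_e(QP)\|^2 . \]
Sum over $e$ using (\ref{strings}), and then over $e'$ using (\ref{first}). As $k^4\varepsilon^2\to0$, this proves (\ref{second}).

For a set $A$ of vertices of $G$, let $\beta(A)$ be the number of edges of $\Lambda$ whose ends it separates.
One of $\Lambda\cap A$ and $\Lambda\setminus A$ has at most $\beta(A)^2$ vertices.
This is trivial if $\beta(A)\ge k$.
Otherwise some row and some column of $\Lambda$ are uncut, so all uncut rows and columns lie on one side, and each vertex of the other side lies in both a cut row and a cut column.
It follows that $A$ separates $u$ and $v$ with probability at most $2\beta(A)^2/k^2$.
Writing $P=\sum_Ap_A\gamma_A$, we get
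\[ \Ex\,\|\tfrac12[h_{uv},P]\|^2\le\frac2{k^2}\sum_A|p_A|^2\beta(A)^2=\frac2{k^2}\sum_{e,e'}\|\delta_e\delta_{e'}P\|^2 . \]
The lemma follows from (\ref{second}) and (\ref{inf}).
\end{proof}

\paragraph{Completing the proof of Theorem \ref{T:main}.}
Fix a root in $\Lambda$, and for each $u\in\Lambda$ fix a path in $\Lambda$ of length at most $2k$ from the root to $u$.
Let $U(u)$ be the union of the sets $S_e\setminus K$ along that path. So $|U(u)|\le2ks$.
Take independent uniform $u_1,u_2,u_3\in\Lambda$, and put
\[ U_i=U(u_i),\qquad a_1=h_{u_2u_3},\quad a_2=h_{u_3u_1},\quad a_3=h_{u_1u_2}. \]
Since $U_i$ is independent of $a_i$, Lemma \ref{L:cuts} shows that $\sum_{q\in U_i}\Inf_q(a_i)$ has expectation $\lesssim1/k$.
So we can fix three {\em distinct} vertices for which
\begin{equation}
\|(1-E_{U_i^c})a_i\|=o(1),\qquad i=1,2,3.
\label{far}
\end{equation}
The anticommutation relations give
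\begin{equation}
a_1a_2a_3=-\ii,\qquad a_2a_1a_3=\ii .
\label{exchange}
\end{equation}

It remains to remove the qubits in $K$.
Put $\sigma=E_K(1+\Gamma)$ and $\xi=\sigma^{1/2}$. So $0\le\sigma\le2$ and $\tau(\sigma)=1$.
An operator $X$ supported outside $K$ commutes with $\xi$ and has $\|X\xi\|=\|X\|$.
Say that $b$ {\em represents} a unitary $a$ {\em with error} $\zeta$ if $b$ is supported outside $K$, $\|b\|_\op\le1$, and $\|(a-b)\xi\|\le\zeta$.
Errors add under multiplication, because
\[ (aa'-bb')\xi=a(a'-b')\xi+(a-b)\xi b' . \]

For an edge $e$ of $\Lambda$, write $h_e=\sum_QH_QQ$ in terms of $K$-slices, and put
\[ b_e=\sum_Qc_QQ,\qquad c_Q=\tau(\sigma H_Q)=\tau((1+\Gamma)H_Q). \]
This is the partial expectation of $h_e$ in the state $\sigma$ on $K$. So $\|b_e\|_\op\le1$, and $b_e$ is supported in $S_e\setminus K$.
By tameness $H_Q=\alpha_0+\alpha_1\Gamma+Y$, with $\alpha_0,\alpha_1$ real and $\|Y\|\le\varepsilon$.
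Let $\Pi$ be the projection $(1+\Gamma)/2$. Since the mean minimizes the mean square deviation,
\[ \|(H_Q-c_Q)\xi\|^2=2\|(H_Q-c_Q)\Pi\|^2\le2\|(H_Q-\alpha_0-\alpha_1)\Pi\|^2=2\|Y\Pi\|^2\le2\varepsilon^2 . \]
Summing over the nonzero slices, $b_e$ represents $h_e$ with error $\sqrt{2m}\,\varepsilon$.

Each $a_i$ is a phase times the product of the $h_e$ along two of the three chosen paths.
So it is represented by an operator $b_i$ supported in $U_1\cup U_2\cup U_3$, with error $4k\sqrt{2m}\,\varepsilon=o(1)$.
Put $\tilde b_i=E_{U_i^c}b_i$.
As $U_i$ is disjoint from $K$, the map $E_{U_i^c}$ commutes with right multiplication by $\xi$. So by (\ref{far}),
\[ \|(b_i-\tilde b_i)\xi\|=\|(1-E_{U_i^c})(b_i\xi)\|\le\sqrt2\,\|(1-E_{U_i^c})a_i\|+o(1)=o(1). \]
Thus $\tilde b_i$ also represents $a_i$ with error $o(1)$. From (\ref{exchange}) we conclude that
\begin{equation}
\tau(\tilde b_1\tilde b_2\tilde b_3)\to-\ii,\qquad\tau(\tilde b_2\tilde b_1\tilde b_3)\to\ii .
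\label{contra}
\end{equation}
But no qubit lies in the supports of all three $\tilde b_i$.
If strings $P_1,P_2,P_3$ have this property then $\tau(P_1P_2P_3)=\tau(P_2P_1P_3)$, because the trace factorizes over qubits and each factor involves at most two non-identity matrices.
By linearity the two traces in (\ref{contra}) are equal.
This contradiction proves (\ref{main}), and hence the theorem. \qed

\section{Remarks}
\label{sec:rem}

\subsection{Expanders}
On an expander the cuts give the exact order of the locality, by a much shorter argument.
Suppose every set $A$ of at most $n$ vertices separates the ends of a proportion at least $\kappa|A|/(2n)$ of the edges.
Then any set separates a uniform pair of vertices with at most $2/\kappa$ times the probability that it separates the ends of a uniform edge.
This is the comparison used in \cite{LLR} for $\ell_1$ embeddings.
By (\ref{inf}), the mean of $\sum_q\Inf_q(h_{uv})$ over all pairs is at most $2w/\kappa$.

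So for some $u$ there are at least $n-1$ vertices $v\ne u$ for which this sum is at most $4w/\kappa$.
Each such $h_{uv}$ has at least half its squared norm on strings of weight at most $8w/\kappa$.
For the random product state $\phi_y$ of Lemma \ref{L:junta}, now taken on all qubits, it follows that $\Ex\langle\phi_y|h_{uv}|\phi_y\rangle^2\ge\frac12\,3^{-8w/\kappa}$.
These $h_{uv}$ are anticommuting Hermitian unitaries, so their squared expectations in any state sum to at most $1$.
Hence $n-1\le2\cdot3^{8w/\kappa}$, and for fixed $\kappa$ Theorem \ref{T:BK} is optimal up to a constant factor.

\subsection{Fixed parity}
One often saves a qubit by representing the $h_e$ in a single parity sector, on $n-1$ qubits.
Given such a representation, add a qubit, and multiply by its Pauli matrix $Z$ the operators $h_e$ of the edges at one chosen vertex.
Changing the sign of one $\gamma_v$ reverses the parity, so the result is the direct sum of the two sectors and comes from an encoding in our sense.
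This increases $w$ and $s$ by at most $1$. So Theorem \ref{T:main} also holds in a fixed sector.

\subsection{Scope and the exponent}
Theorem \ref{T:main} concerns one exact encoding which serves for all nearest-neighbor even terms, pairing terms included.
It does not address approximate encodings, or encodings designed for one Hamiltonian or one particle number.
Nor is it a lower bound on circuit size.
Aigner et al.\ \cite{aigner} simulate lattice fermions without ancillas and with constant overhead in gate count, by switching between two Jordan--Wigner orderings.
Theorem \ref{T:main} shows that no single encoding can keep all the terms local in place of those two.

We do not expect the exponent $1/3$ to be optimal.
By (\ref{main}), a bound of the form $2^{O(w)}$ in Lemma \ref{L:junta}, as holds for Boolean functions \cite{NS}, would raise it to $1/2$.

\end{document}
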